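\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\title{\bf The Tilt and Running of Cosmological Unparticle Correlators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study the power spectrum of a scalar operator in de Sitter space for an
arbitrary positive spectral function, at arbitrary wavelength. Its tilt obeys
$0<n<3+2/\pi$. For $n<2$, which includes every almost flat spectrum, the
possible values of the running are exactly $0<\alpha<n(K-n)$, with
$K=3+6/\sqrt{9\pi^2-4}$. All these constants are optimal. In the same range a
free field has the smallest running compatible with a given tilt at a given
scale. We finally consider power-law FRW spaces and determine how the allowed
region shrinks if the boundary weights in dS/CFT are required to be real.
\end{abstract}

\section{Introduction}

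Georgi's unparticles \cite{Georgi} are the excitations of a hidden
scale-invariant sector, and their two point function can be written as that of
a continuum of free massive fields \cite{Stephanov}. Alberghi, Kamenshchik,
Tronconi, Vacca and Venturi \cite{AKTVV} used this decomposition to compute an
inflationary power spectrum, which came out almost flat and slightly blue.
They assumed that the spectral function keeps its flat space power-law form.
They cut it off either far below the Hubble scale $H$ or, following a dS/CFT
argument, at $m=3H/2$, and they worked at wavelengths well outside the horizon.

It is now understood that such a decomposition is the de Sitter
K\"all\'en--Lehmann representation, which applies to interacting theories in
general \cite{BM,HPV,DGK,LPVS}. The spectral function is positive, but it
depends on $H$ and generically extends over the whole principal series
$m\ge 3H/2$. Correlators due to exactly conformal sectors have been computed
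\cite{GLSSZ,PY} and compared with data \cite{PPY}. For general sectors,
positivity has been used to constrain anomalous dimensions \cite{GHSB,CGH},
expansion coefficients in position space \cite{LQS}, bispectra \cite{dRJT} and
effective couplings \cite{LM,CdRJT}. Concerning the shape of the spectrum
itself, the closest result known to us comes from the stochastic approach
\cite{SY,MRST}. For a light, weakly coupled field far outside the horizon it
gives a sum of powers of $k$, the leading one being blue.

It is then natural to ask which tilts and runnings are possible when nothing
but positivity is known about the spectral function. We shall answer this
question completely for spectra flatter than $k^2$, with no expansion in a
coupling, a mass or $k/aH$. The difficulty lies in the heavy modes. Their
spectra oscillate and can have negative running, and since their weight is
arbitrary they cannot be neglected at any finite wavelength. We show that they
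nevertheless never lower the running below that of a free field with the same
tilt. They also fix the largest possible tilt and running. To our knowledge
these bounds are new. The classical tools which enter the proofs are credited
where they are used.

\section{Unparticle Decomposition in de Sitter Space}

Let us consider the metric $ds^2=a^2(\eta)(-d\eta^2+d{\bf x}^2)$ with
$a=-1/(H\eta)$. We set $H=1$ and $z=k/aH$, and a prime will always denote
$d/d\ln z$. A free field of mass $m$ in the Bunch--Davies vacuum has the
spectrum
\begin{equation}
p(z,m)=\frac{z^2}{4\pi^2}\,N(z),\qquad
N(z)=\frac{\pi z}{2}H^{(1)}_\nu(z)H^{(2)}_\nu(z)>0,\qquad
\nu^2=\frac94-m^2 .
\label{free}
\end{equation}
In particular $N=1+z^{-2}$ for $m=0$, and $N=1$ at the conformal value
$m^2=2$. The K\"all\'en--Lehmann representation \cite{BM,LPVS} expresses the
connected Wightman function of a hermitian scalar operator as a positive
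superposition of the free ones. At equal times it reads
\begin{equation}
P(z)=\int_{[0,\infty)}d\rho(m^2)\,p(z,m),\qquad d\rho\ge0 .
\label{KL}
\end{equation}
Our only assumption is eq.~(\ref{KL}), with $0<P<\infty$ at one value of $z$.
If the integral diverges one may insert any positive cutoff in $m^2$, on which
the bounds will not depend. Subtracted spectra are not covered. We define the
tilt (usually called $n_s-1$) and the running by
\begin{equation}
n=\frac{P'}{P},\qquad \alpha=n',\qquad q=\frac{P''}{P}=n^2+\alpha ,
\end{equation}
and write $n_m,\alpha_m,q_m$ for the same quantities computed from $p(z,m)$.
We shall establish the following three results.

\medskip\noindent
{\bf I.} {\em For every $\rho$ and every $z>0$,}
\begin{equation}
\frac{2z^2}{1+z^2}\le n<3+\frac2\pi,\qquad
\alpha<n(K-n),\qquad K=3+\frac{6}{\sqrt{9\pi^2-4}}\simeq3.651 ,
\label{I}
\end{equation}
{\em and $\alpha>0$ whenever $n<2$.}

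\medskip\noindent
{\bf II.} {\em Every pair with $0<n<2$ and $0<\alpha<n(K-n)$ occurs for some
$\rho$ and $z$. The constant $3+2/\pi$ cannot be lowered, and the threshold
$n=2$ for positive running cannot be raised.}

\medskip\noindent
{\bf III.} {\em If $n(z_*)\le2$, there is a unique $m_*^2\in[0,2]$ with
$n_{m_*}(z_*)=n(z_*)$, and}
\begin{equation}
\alpha(z_*)\ge\alpha_{m_*}(z_*) ,
\label{IIIa}
\end{equation}
{\em with equality only if $\rho$ is concentrated at $m_*^2$. The effective
mass $m_*$ is a non-decreasing function of $z_*$, and}
\begin{equation}
\frac{P(z)}{P(z_*)}\ge\frac{p(z,m_*)}{p(z_*,m_*)}
\qquad\mbox{\em for all } z>0 .
\label{IIIb}
\end{equation}

\medskip
At a fixed $z$ the point $(n,q)$ is the average of the points $(n_m,q_m)$ with
the probability weight $p\,d\rho/P$. The problem is therefore to control the
convex hull of the curve $m\mapsto(n_m,q_m)$. We shall need five properties of
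this curve, each valid for all $z>0$:
\begin{itemize}
\item[(a)] As $m^2$ goes from $0$ to $2$, $n_m$ increases strictly from
$2z^2/(1+z^2)$ to $2$, and $q_m=F_z(n_m)$ with $F_z$ strictly convex.
\item[(b)] For $m^2<2$ one has $\alpha_m>0$.
\item[(c)] For $m^2>2$ one has $n_m>2$, and $(n_m,q_m)$ lies strictly above
the tangent to $F_z$ at $n=2$.
\item[(d)] For every mass, $n_m<3+2/\pi$.
\item[(e)] For every mass, $q_m<Kn_m$.
\end{itemize}

\section{The Correlators of Light and Heavy Modes}

In this section we deal with a single mass and omit the subscript $m$. It is
convenient to use
\begin{equation}
c=m^2-2=\tfrac14-\nu^2,\qquad w=3-n=1-N'/N,\qquad w'=-\alpha .
\end{equation}
The standard properties of Bessel functions used below can be found in
Ref.~\cite{Watson}. Among them is the expansion $N=1-c/(2z^2)+O(z^{-4})$ for
large $z$, which may be differentiated.

One has $N=|f|^2$, where $f_{zz}+(1+c/z^2)f=0$ and ${\rm Im}(\bar f f_z)=1$.
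Hence $(\sqrt N)_{zz}+(1+c/z^2)\sqrt N=N^{-3/2}$. In our variables this
equation and its derivative are
\begin{equation}
\frac{z^2}{N^2}=\frac\alpha2+\frac{w^2}{4}-\nu^2+z^2 ,\qquad
\alpha'=w\alpha+4z^2\left(\frac{w}{N^2}-1\right).
\label{ode}
\end{equation}

\paragraph{A dispersion relation.}
We first write $N$ as a Stieltjes transform. This is a standard procedure for
products of Bessel functions (see e.g.\ Ref.~\cite{Baricz}), and we claim no
novelty for it. The function $N=(2z/\pi)K_\nu(iz)K_\nu(-iz)$ is analytic in
the $z^2$ plane cut along the negative axis and tends to $1$ at infinity. For
$c>-2$ it is $o(|z|^{-2})$ at the origin. From
$K_\nu(ye^{\pm i\pi})=e^{\mp i\pi\nu}K_\nu(y)\mp i\pi I_\nu(y)$, its
discontinuity at $z^2=-y^2$ is $(4iy/\pi)\cos(\pi\nu)K_\nu(y)^2$. Cauchy's
formula then gives
\begin{equation}
N=1-\int_0^\infty(1-u)\,d\sigma(y),\qquad
u=\frac{z^2}{z^2+y^2},\qquad
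d\sigma=\frac{4\cos\pi\nu}{\pi^2}K_\nu(y)^2\,dy .
\label{disp}
\end{equation}
Since $u'=2u(1-u)$,
\begin{equation}
N'=2\int u(1-u)\,d\sigma,\qquad N''=4\int u(1-u)(1-2u)\,d\sigma .
\label{disp2}
\end{equation}
For $-2<c<0$ the measure $d\sigma$ is negative, so that
\begin{equation}
N>1,\qquad -2(N-1)<N'<0,\qquad N''+2N'<0 .
\label{light}
\end{equation}
The last inequality says that $q<2n$. At $c=-2$ and $c=0$ one has $q=2n$.

For $c>0$, which includes the principal series, $d\sigma$ is positive. It has
total weight one, because $N\to0$ as $z\to0$, and the large $z$ expansion
gives $\int y^2d\sigma=c/2$. Thus $N=\int u\,d\sigma$ and
\begin{equation}
0<N<1,\qquad 0<\frac{N'}{N}\le2(1-N)\le\frac{2c}{2z^2+c},\qquad |N''|<2N' .
\label{heavy}
\end{equation}
Here we have used $\int u^2d\sigma\ge N^2$ and Jensen's inequality for $1-u$,
which is concave in $y^2$. In particular $n>2$ and $\alpha<1-w^2$.

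\paragraph{Proof of (a).}
For real $\nu$ we use Nicholson's formula \cite[\S13.73]{Watson} and an
integral representation of $K_0$:
\begin{align}
N&=\frac{4z}{\pi}\int_0^\infty ds\,\cosh(2\nu s)\,K_0(2z\sinh s)\nonumber\\
&=\frac{2z}{\pi}\int_0^\infty ds\,\cosh(2\nu s)
\int_0^\infty\frac{dv}{v}\,e^{-z^2v}\,e^{-\sinh^2\!s/v}.
\label{nich}
\end{align}
This shows that $N/z$ decreases, so that $w>0$ for real $\nu$. We also need
Laguerre's rule of signs \cite{PS}. It states that the Laplace transform of a
non-zero function with $j$ sign changes has at most $j$ real zeros, and that a
power series whose coefficients have $j$ sign changes has at most $j$ positive
zeros. Zeros are counted with multiplicity.

Let us fix $z$ and form a non-trivial combination $a_2N''+a_1N'+a_0N$. This
inserts in eq.~(\ref{nich}) a polynomial in $z^2v$ of degree at most two. The
$v$ integral is a Laplace transform in $1/v$, so it yields a function $g(s)$
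with at most two sign changes. The moments $\int g(s)s^{2j}ds$ are values of a
Laplace transform in $\ln s$, so they change sign at most twice. Up to
positive factors they are the Taylor coefficients of the combination in
$\nu^2$. The combination therefore has at most two zeros in $\nu>0$, and at
most one if $a_2=0$.

For $\nu\to\infty$ one has $n\sim-2\nu$ and $q\sim4\nu^2$. The case $a_2=0$
then shows that $\partial n/\partial\nu<0$ for all $\nu>0$. Next, the height
of the curve $(n,q)$ above any one of its tangents has a double zero at the
point of contact. It can have no further zero, and it is positive for large
$\nu$. It is thus positive away from the point of contact, and the curve is
strictly convex for $\nu>0$. The values of $n$ at the endpoints follow from
$N=1+z^{-2}$ and $N=1$.

\paragraph{Proof of (b).}
For $c=-2$ the claim is explicit. For $-2<c<0$, eq.~(\ref{light}) gives
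$w<1+2(N-1)<N^2$. By eq.~(\ref{ode}) we then have $\alpha'<w\alpha$, that is
$(\alpha N/z)'<0$. Since $\alpha N/z\to0$ as $z\to\infty$, it follows that
$\alpha>0$.

\paragraph{Proof of (c).}
The rule of signs does not help in the principal series, where $\cosh2\nu s$
oscillates. We start instead from eq.~(\ref{disp}), which near the conformal
point gives
\begin{equation}
N=1+c\,G(z)+O(c^2),\qquad G=-2\int_0^\infty\frac{y\,e^{-2y}}{z^2+y^2}\,dy .
\end{equation}
Since $n=2+N'/N$ and $q=4+4N'/N+N''/N$, we have to show that
\begin{equation}
N''/N'>G''/G'\qquad\mbox{for all } c>0 .
\label{goal}
\end{equation}
Let us introduce the real, bounded function $\chi=\sqrt{2y/\pi}\,K_\nu(y)$,
which solves $\chi_{yy}=(1-c/y^2)\chi$, together with
\begin{equation}
T_c(y)=\int_y^\infty\frac{\chi(s)^2}{s^3}\,ds,\qquad
T_0(y)=\int_y^\infty\frac{e^{-2s}}{s^3}\,ds .
\end{equation}
On integrating the first of eqs.~(\ref{disp2}) by parts one finds, up to a
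positive constant,
\begin{equation}
N'\propto z^4\int_0^\infty\frac{y^3\,T_c(y)}{(z^2+y^2)^3}\,dy ,
\label{parts}
\end{equation}
and likewise for $G'$ with $T_0$. There is no boundary term, since
$T_c=O(y^{-2})$ at the origin. Therefore
$N''/N'=-2+6\langle y^2/(z^2+y^2)\rangle$, the average being taken with the
integrand of eq.~(\ref{parts}). The average of an increasing function grows
when the weight is multiplied by an increasing function. Eq.~(\ref{goal}) thus
follows if $T_c/T_0$ is strictly increasing, and for this it suffices that
\begin{equation}
D(y)\equiv T_c(y)-\chi(y)^2e^{2y}T_0(y)>0\qquad\mbox{for all } y>0 .
\end{equation}

Let $y_0\ge0$ be the largest zero of $\chi$ (note that $\chi\to0$ at the
origin). For $y>y_0$ we have $\chi>0$ and
$[e^{-y}(\chi_y+\chi)]_y=-c\,e^{-y}\chi/y^2<0$. The bracket vanishes at
infinity, so $\chi_y+\chi>0$ and $e^y\chi$ increases. Consequently
$\chi(s)^2>\chi(y)^2e^{-2(s-y)}$ for $s>y>y_0$, and $D>0$ on $(y_0,\infty)$.

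To reach the region where $\chi$ oscillates we use the identity
$2cT_c=\chi_y^2+(c/y^2-1)\chi^2$, which is checked by differentiation. It
gives
\begin{equation}
2cD=\chi_y^2+\big(cB(y)-1\big)\chi^2,\qquad
B=\frac1{y^2}-2e^{2y}T_0=2\int_0^\infty\frac{e^{-2v}\,dv}{(y+v)^2}.
\label{Dform}
\end{equation}
The function $\chi$ has a maximum at some $y_1>y_0$. There $\chi_y=0$ and
$D>0$, so that $cB(y_1)>1$. But $B$ is decreasing, hence $cB>1$ for all
$y\le y_1$. Since $\chi$ and $\chi_y$ never vanish together,
eq.~(\ref{Dform}) shows that $D>0$ in this region as well.

\paragraph{Proof of (d).}
For real $\nu$ we already know that $n<3$. Let $\nu=i\mu$ with $\mu>0$. The
power series of $J_{\pm i\mu}$ give the differentiable expansion
\begin{equation}
N=\frac{z}{\mu\sinh\pi\mu}
\Big[\cosh\pi\mu+\cos(2\mu\ln z+\phi_\mu)+O(z^2)\Big],
\label{small}
\end{equation}
with a constant phase $\phi_\mu$. For $z\to0$ the function $w$ thus oscillates
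between the limits $\pm r$, where
\begin{equation}
r=\frac{2\mu}{\sinh\pi\mu}<r_0\equiv\frac2\pi .
\end{equation}
In the spirit of Sonin's method for oscillating solutions, we consider
\begin{equation}
E=w^2+\frac{N^2\alpha^2}{4z^2}.
\end{equation}
Eq.~(\ref{ode}) gives $E'=2N^2w'$, and eq.~(\ref{small}) gives $E\to r^2$ as
$z\to0$. Hence
\begin{equation}
E(z)=r^2+2\int_0^z\big[w(z)-w(\zeta)\big]\,d\big(N(\zeta)^2\big),
\label{E}
\end{equation}
where $N^2$ is strictly increasing by eq.~(\ref{heavy}). Suppose that
$w\le-r$ somewhere. Since $w\to1$ at infinity and $\liminf_{z\to0}w=-r$, the
function $w$ then attains a global minimum not exceeding $-r$. At that point
the integral in eq.~(\ref{E}) is negative, so $w^2\le E<r^2$, which is a
contradiction. We conclude that
\begin{equation}
n<3+\frac{2\mu}{\sinh\pi\mu},\qquad E\le r^2+2N^2(w+r),
\label{Ebound}
\end{equation}
the second inequality following on inserting $w(\zeta)>-r$ in eq.~(\ref{E}).

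\paragraph{Proof of (e).}
For $c\le0$ we have $q\le2n$, so let $c>0$. We write $K=3+\gamma$, where
$\gamma^2=9r_0^2/(9-r_0^2)$ and $r_0<0.65<\gamma<0.66$. The claim is
\begin{equation}
\alpha<(3-w)(\gamma+w).
\label{claim}
\end{equation}
For $w\ge-0.4$ it follows from $\alpha<1-w^2$, because then
$3\gamma-1+(3-\gamma)w>0$. We are left with $\nu=i\mu$ and $w=-b$, where
$0.4<b<r$. This requires $\sinh(\pi\mu)/\mu<5$, and so $\mu^2<1/3$.

We first show that $z$ must be small. Since $c<7/12$, eq.~(\ref{heavy}) gives
$w>0.54$ for $z\ge1$, so our point has $z<1$. Moreover $N<1$ in
eq.~(\ref{ode}) implies $w'<(w^2+4\mu^2)/2$, that is
$[\arctan(w/2\mu)]'<\mu$. On integrating from $z$ to $1$,
\begin{equation}
\mu\ln\frac1z>\arctan0.46+\arctan0.34>\frac34>\frac2e\ge2\mu\ln\frac1\mu .
\end{equation}
Thus $z<\mu^2$ and $z^2<\mu^2/3$.

Let us now multiply the bound (\ref{Ebound}) on $E$ by $z^2/N^2$ and use
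eq.~(\ref{ode}). We obtain
\begin{equation}
\frac{\alpha^2}{4}\le\Big(\frac\alpha2+\frac{b^2}{4}\Big)(r^2-b^2)+R,\qquad
R=(\mu^2+z^2)(r^2-b^2)+2z^2(r-b).
\label{R}
\end{equation}
From $r+b<4/\pi$ and $(r-b)/(\gamma-b)<4(r-0.4)\le2.5\,r^2$ we have
\begin{equation}
R<2.4\,\mu^2(r-b)<6\mu^2r^2(\gamma-b).
\end{equation}
Suppose that eq.~(\ref{claim}) fails. Then $\alpha/2>1.7(\gamma-b)$, while
$b^2/4>0.15(\gamma-b)$. Also $r_0^2-r^2\ge\pi^2\mu^2r^2/3$, because
$(\sinh x/x)^2\ge1+x^2/3$. Since $1.85\,\pi^2/3>6$, we get
$R<(\alpha/2+b^2/4)(r_0^2-r^2)$, and eq.~(\ref{R}) implies
$\alpha^2<(2\alpha+w^2)(r_0^2-w^2)$. In terms of $X=\alpha+w^2$ this is the
interior of an ellipse,
\begin{equation}
(X-r_0^2)^2+r_0^2w^2<r_0^4 .
\end{equation}
The Cauchy--Schwarz inequality now gives
\begin{equation}
X-(3-\gamma)w<r_0^2+r_0\sqrt{r_0^2+(3-\gamma)^2}=3\gamma ,
\end{equation}
where the equality follows from the value of $\gamma$. This is precisely
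eq.~(\ref{claim}), contrary to our supposition, and (e) is proved.

\section{The Unparticle Spectrum in de Sitter and FRW spaces}

We can now sum over the masses. By eqs.~(\ref{light}) and (\ref{heavy}) and
properties (a) and (b), $n_m$ and $q_m$ are bounded uniformly in $m$ and $z$.
The integral (\ref{KL}) therefore converges for all $z$ and may be
differentiated twice, so that $(n,q)$ is indeed the average of $(n_m,q_m)$.
The inequalities (\ref{I}) follow on averaging (a), (c), (d) and (e).

Let us continue $F_z$ to $n>2$ along its tangent. The resulting function is
convex and, by (c), no point $(n_m,q_m)$ lies below its graph. Jensen's
inequality gives $q\ge F_z(n)$, which for $n\le2$ is eq.~(\ref{IIIa}).
Equality excludes any weight at $m^2>2$, and strict convexity then leaves a
single mass. Together with (b), eq.~(\ref{IIIa}) shows that $\alpha>0$ for
$n<2$. This completes the proof of I.

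For the rest of III we may assume that $\rho$ is not concentrated at one
mass. We keep $m_*$ fixed and consider $n(z)-n_{m_*}(z)$. At each zero of this
function $n\le2$, so the strict form of eq.~(\ref{IIIa}) applies and the
derivative is positive. The function thus vanishes only at $z_*$, being
negative before and positive after. By (a) the effective mass is increasing,
and an integration gives eq.~(\ref{IIIb}).

The monotonicity of $m_*$ is a de Sitter analogue of the familiar monotonicity
of the effective mass of a Euclidean correlator on the lattice. Its value at
any scale is an upper bound on the lightest mass in the support of $\rho$,
since $n_m>n_{m_*}$ for $m>m_*$. On letting $z\to\infty$ in eq.~(\ref{IIIb})
one also obtains
\begin{equation}
P(z_*)\le p(z_*,m_*)\int d\rho .
\end{equation}
For a canonically normalized field $\int d\rho=1$. At a given tilt $n\le2$,
interactions can therefore only lower its amplitude.

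Let us turn to II. In eq.~(\ref{small}) we set the phase equal to $\pi+2\mu L$
modulo $2\pi$, and send first $z$ and then $\mu$ to zero. The bracket becomes
$2\mu^2(L^2+\pi^2/4)$, with $L'=1$. For any real $L$ there are thus sequences
of masses and of scales $z\to0$ along which
\begin{equation}
n_m\to3+\frac{2L}{L^2+\pi^2/4},\qquad
\frac{q_m}{n_m}\to3+\frac{2(L+\frac13)}{(L+\frac13)^2+\pi^2/4-1/9}.
\end{equation}
The first limit equals $3+2/\pi$ at $L=\pi/2$. The second equals $K$ at
$L+\frac13=\sqrt{\pi^2/4-1/9}$, where the first has a value $\bar n>3$. Along
the same sequence of scales a light field has $(n_m,q_m)\to(\delta,\delta^2)$,
with $\delta=3-2\nu$.

Given $0<n<2$ and $n^2<q<Kn$, let us choose $\delta$ with
$n<\delta<\min(2,q/n)$. The point $(n,q)$ is interior to the triangle with
vertices $(0,0)$, $(\delta,\delta^2)$ and $(\bar n,K\bar n)$, and it remains
so if the vertices are moved slightly. It is therefore obtained exactly, at a
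finite $z$, from three positive masses. The corresponding operator is a linear
combination of three free fields, so the example belongs to a local unitary
theory. Lastly, a single field with $c>0$ has $n\simeq2+c/z^2$ and
$\alpha\simeq-2c/z^2<0$ at large $z$, which shows that the threshold $n=2$ is
optimal. This proves II.

The threshold has a simple meaning. A conformal operator of dimension
$d_{\cal U}$ has $P\propto z^{2d_{\cal U}}$ and no running, so I reproduces
the unitarity bound $d_{\cal U}\ge1$.

As an example we take the spectral function of Ref.~\cite{AKTVV},
$d\rho=A(m^2)^{\Delta-1}dm^2$, with any finite cutoff $\Lambda_{\cal U}$.
Masses with $\nu\ge1$ have
\begin{equation}
p=\frac{1}{4\pi^2}\frac{\Gamma(\nu)^2}{\Gamma(3/2)^2}
\Big(\frac z2\Big)^{\delta}\big(1+O(z)\big),\qquad
\delta=\frac23m^2+O(m^4).
\end{equation}
All heavier masses have $n_m>1$ by (a)--(c), and contribute $O(z)$ to $P$,
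$P'$ and $P''$. For ${\cal N}=\ln(1/z)\to\infty$ Laplace's method then gives
\begin{equation}
P\sim\frac{A\,\Gamma(\Delta)}{4\pi^2}\Big(\frac{3}{2{\cal N}}\Big)^{\Delta},
\qquad n\sim\frac{\Delta}{\cal N},\qquad \alpha\sim\frac{n^2}{\Delta}.
\end{equation}
At late times this spectrum is almost flat whether or not
$\Lambda_{\cal U}\ll H$, and its running measures the exponent $\Delta$.

It was suggested in Ref.~\cite{AKTVV} that a time dependent $H$ might produce
a red tilt. We can bound this effect when $\epsilon=-\dot H/H^2\in(0,1)$ is
constant and the deconstructed fields carry no scale of their own, so that
$m^2=\xi H(t)^2$ with a positive measure on $\xi\ge0$. Here the decomposition
is an assumption about the model. Each mode has
$p=(k/a)^2N(-k\eta)/4\pi^2$, with
\begin{equation}
\nu^2=\nu_T^2-\frac{\xi}{(1-\epsilon)^2},\qquad
\nu_T=\frac32+\frac{\epsilon}{1-\epsilon}.
\end{equation}
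The proof of (a) covered all $\nu>0$, and (c) and (d) are unchanged. To extend
(b) to $\nu>3/2$ we write eq.~(\ref{nich}) as
$N=(4/\pi)\int_0^\infty K_0(2x)\,h(x/z)\,dx$, where
$h(\sinh s)=\cosh2\nu s/\cosh s$. One finds
\begin{equation}
\frac{d}{ds}\,\frac{d\ln h}{d\ln\sinh s}
=\frac{2\nu\tanh2\nu s-2\tanh s}{\cosh^2s}
+\frac{4\nu^2\tanh s}{\cosh^22\nu s}>0\qquad(\nu\ge1).
\end{equation}
Thus $N$ is a positive superposition of strictly log-convex functions of
$\ln z$, and $\alpha_m>0$. Result III, with $\xi$ in place of the mass, and the
positivity of the running for $n<2$ follow as before. The tilt at fixed time
obeys
\begin{equation}
-\frac{2\epsilon}{1-\epsilon}<n<3+\frac2\pi ,
\end{equation}
the lower bound being the $z\to0$ limit $3-2\nu_T$ of the increasing tilt of
the mode with $\xi=0$. A red tilt is possible, but the spectrum is never redder
than that of the gravitational waves.

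\section{The Complementary Series and dS/CFT}

In the dS/CFT proposal \cite{Strominger} a scalar of mass $m$ corresponds to
the boundary weights $3/2\pm\nu$, which are real only for $m^2\le9/4$. For
this reason Ref.~\cite{AKTVV} considered spectral functions supported on that
interval. Let us see which spectra this requirement allows.

By eq.~(\ref{nich}),
\begin{equation}
p''-3p'=\frac{z^3}{\pi^3}\int_0^\infty g(s)\cosh(2\nu s)\,ds,\qquad
g=x^2K_0(x)-3xK_1(x),\qquad x=2z\sinh s .
\label{dscft}
\end{equation}
The polynomial inserted in the $v$ integral is now $z^2v\,(4z^2v-10)$. Hence
$g$ changes sign only once, at some $s_0$, being negative for small $s$ and
positive for large $s$. For $\nu=3/2$ the integral is negative, since
$p''=2p'$. For $0\le\nu<3/2$ the ratio $\cosh2\nu s/\cosh3s$ decreases, so
that
\begin{equation}
\int_0^\infty g\cosh2\nu s\,ds\le
\frac{\cosh2\nu s_0}{\cosh3s_0}\int_0^\infty g\cosh3s\,ds<0 .
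\end{equation}
All these modes thus have $q_m<3n_m$, as well as $n_m<3$, and on averaging we
find
\begin{equation}
n<3,\qquad \alpha<n(3-n).
\end{equation}
The triangle construction of the previous section applies with the third
vertex at $(3,9)$, which is approached for $\nu\to0$. For $n<2$ the allowed
region is therefore exactly $0<\alpha<n(3-n)$. The strip
\begin{equation}
n(3-n)\le\alpha<n(K-n),\qquad 0<n<2,
\end{equation}
is realized by unitary theories in the bulk, but only by those which contain
complex boundary weights.

\section{Conclusions}

The blue tilt found in Ref.~\cite{AKTVV} does not depend on the form of the
spectral function, on the transmutation scale or on the wavelength. It holds
for every spectrum of the form (\ref{KL}). Among spectra flatter than $k^2$ we
have determined all the possible pairs of tilt and running, both with and
without the dS/CFT restriction. An almost flat spectrum always has
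$0<\alpha<3.66\,n$. Moreover the tilt and running at one known value of $k/aH$
decide whether its two point function is that of a single free field, since
only then is eq.~(\ref{IIIa}) an equality.

These statements refer to an operator on a fixed background. They carry over
to an observable, such as an isocurvature perturbation, which is proportional
to that operator with a $k$-independent coefficient. They need not hold for
the inflaton perturbation when its couplings break the de Sitter boosts. We
have also not treated constant masses in a background with varying $H$, for
which the mode equation is no longer of Bessel type.

\end{document}
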